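# Saddlepoint approximations for empirical likelihood ratio statistics with applications to permutation tests at exponentially small levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain a saddlepoint approximation, with relative error of order $1/n$ in a large deviation region, for the empirical likelihood ratio statistic with nuisance parameters. Its exponent does not depend on the unknown distribution. This leads to a nonparametric version of the $r^*$ formula, computed in closed form from the data. For bounded estimating functions the resulting test has true level $\alpha[1+O(1/n)]$, uniformly for $e^{-cn}\le\alpha\le1$. For identically distributed observations, further adjustments reduce the relative error to any power of $1/n$ over the same range. We apply the results to construct a multivariate $k$-sample permutation test which is exact under exchangeability and has level $\alpha[1+O(1/n)]$ when only the means are equal. We also show that a bootstrap estimates exponentially small tail probabilities with relative error of order $n^{-1/2}$.

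## 1. Introduction

In a parametric model the likelihood ratio statistic can be calibrated very accurately. For exponential families, the adjustment of Barndorff-Nielsen [1] gives $p$-values with relative error $O(1/n)$, even when they are exponentially small in $n$. Robinson, Ronchetti and Young [14] and Kolassa and Robinson [9] obtained approximations of this quality for likelihood ratio-like statistics in nonparametric problems. Their formulas use the cumulant generating function of the distribution being sampled, which is known for a bootstrap or permutation distribution but not for the population.

When that function is estimated, its error is multiplied by $n$ in the exponent. Results on the true level have therefore been confined to moderate deviations, as in [15], or have been comparisons with an infeasible statistic, as in [2]. For a mean, Fan, Hall and Yao [6] show that a nominal level $\alpha$ is asymptotically correct if $\log(1/\alpha)=o(n^{1/3})$ for Student's statistic, and if $\log(1/\alpha)=o(n^{1/2})$ for its bootstrap with bounded data.

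We show here that the parametric accuracy can be attained without a parametric model. We use the empirical likelihood ratio of Owen [12] and Qin and Lawless [13], for which the lack of a saddlepoint approximation is pointed out in [9]. This statistic is Bartlett correctable [3, 5], which controls absolute errors, and Kitamura [8] treated its large deviations on the logarithmic scale. The closest earlier ideas are those of Mykland, who regarded $\prod(1+t^\top\psi(X_i))$ as a likelihood ratio [10] and related Bartlett identities to the large deviation behaviour of signed roots [11].

We use this product in place of Cramér's exponential tilt. Its expectation is one under every null distribution, so nothing in the exponent has to be estimated. The remaining factor is a smooth functional of the tilted distribution. On the rare event of rejection the empirical distribution is close to that tilted distribution, so the factor can be estimated and removed. For a scalar mean, the adjustment has the form of those proposed for parametric models by Skovgaard [17] and Severini [16].

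Section 2 gives the notation, the conditions and three theorems. Section 3 treats permutation tests and the bootstrap, and Section 4 contains the proofs.

## 2. Notation and main results

Let $X_1,\dots,X_n$ be independent, with empirical distribution $P_n$ and average law $\bar P$, and write $Qf=\int f\,dQ$. Let $\psi(x,\theta)\in\mathbb R^m$, where $\theta$ lies in a compact convex set $\Theta\subset\mathbb R^p$ and $0\le p<m$. Put $q=m-p$, and let $\dot\psi$ be the $m\times p$ derivative in $\theta$. The null hypothesis is that, for some $\theta_0$,
$$E\psi(X_i,\theta_0)=0,\qquad i=1,\dots,n .$$
This covers composite hypotheses on $M$-functionals, regression and $k$-sample problems, and overidentifying restrictions. We write $\psi_0=\psi(\cdot,\theta_0)$. The empirical likelihood ratio statistic is
$$W=2n\inf_\theta\sup_tF_{P_n}(t,\theta),\qquad F_Q(t,\theta)=Q\log\{1+t^\top\psi(\cdot,\theta)\},\tag{1}$$
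where the supremum is over those $t$ for which the logarithms are defined.

Suppose that $(t,\theta)$ is a stationary point of $F_Q$. With $\psi$ evaluated at this $\theta$, put
$$dQ^\circ=\frac{dQ}{1+t^\top\psi},\qquad D=Q^\circ\dot\psi .$$
Stationarity says that $Q^\circ\psi=0$ and $D^\top t=0$. Let the $q$ columns of $B$ be an orthonormal basis of $\ker D^\top$, with $\det(B,D)>0$. Let $\phi_0(u)=2\{(1+u)\log(1+u)-u\}/u^2$, and for $\tau\in\mathbb R^q$ put
$$H(\tau)=B^\top Q^\circ[\psi\psi^\top\phi_0(\tau^\top B^\top\psi)]B,\qquad v(\tau)=H(\tau)^{1/2}\tau .$$
Define
$$\varrho(Q)=v(B^\top t),\qquad \Gamma(Q)=\frac{|\det F_Q''(t,\theta)|^{1/2}}{\det(D^\top D)^{1/2}\,\det v'(B^\top t)},\tag{2}$$
where $F_Q''$ is the Hessian in $(t,\theta)$. The value of $\Gamma$ does not depend on the choice of $B$. Since $Q^\circ\psi=0$,
$$F_Q(t,\theta)=\tfrac12|\varrho(Q)|^2.\tag{3}$$

Let $\gamma=\log\Gamma(P_n)$, computed at the solution of (1). Set $\gamma=0$ if this is undefined or exceeds $\min(1,W^{1/2})$ in absolute value. With $0/0=0$, the adjusted statistic is
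$$W^*=(W^{1/2}-\gamma/W^{1/2})^2.\tag{4}$$
It differs from $W$ by at most $3$. If $q=1$, let $r=\pm W^{1/2}$ have the sign of $\varrho(P_n)$, with any convention when this is undefined, and put $r^*=r-\gamma/r$.

Fix an integer $\beta\ge1$, the order of accuracy. Let $s_0<s$ be sufficiently large integers, depending only on $m,p,\beta$. Assume that $\psi$ is $C^s$ in $\theta$, and put
$$\Psi(x)=1+\max_{|a|\le s}\sup_\theta|\partial_\theta^a\psi(x,\theta)| .$$
For $M\ge1$ let $\mathcal X=\{\Psi\le M\}$. A *monomial* $\Pi(x,\theta)$ is a product of at most $s_0$ components of the $\partial_\theta^a\psi(x,\theta)$, $|a|\le s_0$. Let $\mathcal F$ consist of the functions
$$\{t^\top\psi(\cdot,\theta)\}^j\,\Pi(\cdot,\theta)\,1_{\mathcal X},\qquad j\ge0,\quad |t|\le 1/(2M),\quad\theta\in\Theta,$$
and let $\mathcal C$ be its uniformly closed, absolutely convex hull.

We use the following conditions. Generic positive constants are denoted by $c$ and $C$.

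- **(A1)** $\bar P\Psi^s\le C$, $\ \sum_i\Pr(X_i\notin\mathcal X)\le n^{-s}$ and $M\le n^{1/s}$.
- **(A2)** $\bar P\psi_0\psi_0^\top\ge cI$.
- **(A3)** $\Theta$ has diameter at most $C$ and contains the ball of radius $c$ about $\theta_0$, and $|\bar P\psi(\cdot,\theta)|\ge c|\theta-\theta_0|$ on $\Theta$.
- **(A4)** For some $c_0>0$, all unit vectors $e$, all $g\in\mathcal C$ and all $|u|\le n^\beta$,
$$n^{-1}\sum_i\big|E\exp\{\mathrm iu(e^\top\psi_0+c_0g)(X_i)\}\big|^2\le1-c_0\min(u^2,1).$$

In the first condition, $M$ can be taken constant if $\Psi$ is bounded, as for smooth robust scores. It can be taken of order $(\log n)^{1/2}$ for sub-Gaussian $\Psi$, and of order $\log n$ if $\Psi$ has a moment generating function. The next two conditions give nondegeneracy and identification. The last is a Cramér condition on a finite range of frequencies, as in [9]. Lemma 5 shows that it holds when the data have a suitable absolutely continuous component, and that empirical distributions inherit it.

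The laws of the $X_i$ may depend on $n$. All statements are for large $n$, with constants depending only on $m,p,\beta$ and the constants in the conditions.

Let $P$ be the probability measure with $P\psi_0=0$ whose density with respect to $\bar P$ is $1_{\mathcal X}$ times an affine function of $\psi_0$. If $\Psi\le M$ everywhere, then $P=\bar P$. Put
$$dP_t=(1+t^\top\psi_0)\,dP,\qquad \mathcal N=\{t:t^\top P\dot\psi(\cdot,\theta_0)=0\}.$$
For small $t\in\mathcal N$, the point $(t,\theta_0)$ is stationary for $F_{P_t}$, and $P_t^\circ=P$. Define $G$ near $0\in\mathbb R^q$ by $G(\varrho(P_t))=\Gamma(P_t)$. Let $\bar G(u)$ be the average of $G(ue)$ over unit vectors $e$, and let $\bar\chi_q(y)=\Pr(\chi^2_q\ge y)$.

The following theorems are proved in Section 4.

**Theorem 1.** *Under the null hypothesis and* (A1)–(A4) *with $\beta=1$, uniformly for $0\le x\le c\sqrt n/M$,*
$$\Pr(W\ge x^2)=\bar\chi_q(x^2)\,\bar G(x/\sqrt n)\,[1+O(1/n)].$$

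The unknown distribution enters only through $\bar G$. The main result is that the adjustment (4) removes this factor.

**Theorem 2.** *Under the conditions of Theorem 1, uniformly for $0\le x\le c\sqrt n/M$,*
$$\Pr(W^*\ge x^2)=\bar\chi_q(x^2)\,[1+O(1/n)].\tag{5}$$
*If $q=1$, each of $\Pr(r^*\ge x)$ and $\Pr(r^*\le-x)$ equals $\frac12\bar\chi_1(x^2)[1+O(1/n)]$.*

**Theorem 3.** *Let the $X_i$ be identically distributed, and let the null hypothesis and* (A1)–(A4) *hold for a given $\beta$. Suppose that the last $p$ rows of $\bar P\dot\psi(\cdot,\theta_0)$ form a matrix with bounded inverse. There is a statistic $W_\beta$, determined by $\psi$, $\Theta$ and the data and differing from $W$ by at most $1$, such that uniformly for $0\le x\le c\sqrt n/M$,*
$$\Pr(W_\beta\ge x^2)=\bar\chi_q(x^2)\,[1+O(n^{-\beta})].$$

**Remark 1.** To test that scalar observations have mean zero, let $\hat t$ solve (1) and put $w_i=X_i/(1+\hat tX_i)$. Then (2) gives
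$$r^*=r+\frac1r\log\frac ur,\qquad u=\frac{\sum w_i\log(1+\hat tX_i)}{(\sum w_i^2)^{1/2}} .$$
If $P$ has unit variance and moments $\mu_j$, then $\bar G(u)=1+\frac12(\mu_4/2-\mu_3^2/3)u^2+O(u^4)$. The Bartlett factor of [5] thus appears in the first Taylor coefficient of $\bar G$.

**Remark 2.** The range must shrink for unbounded data. For the mean of standard normal observations the theorems cover $x^2\le cn/\log n$, and this order is sharp.

To see this, take $x^2=2n/\log n$ and tilt each observation by $(1+tX)_+/z$, where $z=1+\exp\{-(1+o(1))/(2t^2)\}$. Choose $t\sim x/\sqrt n$ so that $\sum\log(1+tX_i)$ has tilted mean $x^2/2+\sqrt n$. Its tilted variance is $o(n)$, so Chebyshev's inequality gives
$$\Pr(W\ge x^2)\ge\tfrac12z^ne^{-x^2/2-2\sqrt n}=\exp\{-x^2/2+n^{3/4+o(1)}\}.$$

## 3. Two examples of resampling tests

### 3.1. Permutation tests for $k$ multivariate samples

Consider $k\ge2$ independent samples in $\mathbb R^l$, of sizes $n_j=n\pi_j$ with $\pi_j\ge c$. Assume that the observations are bounded by $C$, and that each population law dominates $c$ times Lebesgue measure on some ball of radius $c$. Constants may now depend on $k$ and $l$.

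An observation $y$ from sample $j$ is recorded as $(j,y)$. Let $\psi((j,y),\theta)\in\mathbb R^{kl}$ have $j$th block $y-\theta$ and all other blocks zero, and let $\Theta$ be a large ball. The null hypothesis is equality of the means, and $q=(k-1)l$. By Lemma 5, Theorem 2 applies with $M$ constant.

Let $\hat p$ be the proportion of permutations of the labels giving a value of $W^*$ at least as large as that observed.

**Theorem 4.** *Outside an event of probability at most $Ce^{-cn}$, the permutation distribution of $W^*$ satisfies* (5) *for $0\le x\le c\sqrt n$. If the populations are identical, then $\Pr(\hat p\le\alpha)\le\alpha$ for all $\alpha$ and $n$. If only their means are equal, then for some $c'>0$,*
$$\Pr(\hat p\le\alpha)=\alpha\,[1+O(1/n)]\qquad\text{uniformly for }e^{-c'n}\le\alpha\le1 .$$

Chung and Romano [4] obtain exactness under exchangeability together with asymptotic validity under equal means. Fogarty [7] improves the absolute error by prepivoting, assuming that suitable expansions exist. Those results concern fixed $\alpha$.

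### 3.2. The bootstrap

Let the $X_i$ be identically distributed, and let $\Pr^\circ$ refer to samples of size $n$ from the fitted null distribution $P_n^\circ$.

**Theorem 5.** *Under the conditions of Theorem 1, with $\Psi\le M=O(1)$, uniformly for $0\le x\le c\sqrt n$,*
$$\frac{\Pr^\circ(W\ge x^2)}{\Pr(W\ge x^2)}=1+O_P\big(n^{-1}+x^2n^{-3/2}\big).$$

In particular, the relative error is $O_P(n^{-1/2})$ for exponentially small probabilities.

## 4. Proofs of the main results

We first show that a large value of $W$ forces $P_n$ to be near the family $\{P_t:t\in\mathcal N\}$. We then compute a smoothed density for the vector $\sqrt n\varrho(P_n)$ and its adjustments, using the appropriate tilt at each point, and integrate this density.

Call a quantity *negligible* if it can be made $O(n^{-E})$, for any prescribed $E$, by taking $s_0$, $s$, and the order $J$ and constants $C_1,C_2$ below, large enough. The values of $E$ needed depend only on $m,p,\beta$. Small constants $c_1\gg c_2\gg c_3$ are chosen last.

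By (A1) and the Cauchy–Schwarz inequality, $\bar P[\Psi^j;\Psi>M]\le Cn^{-s/2}$ for $j\le s/2$. Hence the affine function defining $P$ exists and differs negligibly from $1$ on $\mathcal X$. Also, $P$ satisfies the moment bound in (A1), and (A2) and (A3).

Put $\ell(t)=nF_{P_n}(t,\theta_0)$. For $|t|\le1/(4M)$, let $\Pr_t$ be the product law obtained by multiplying the law of each $X_i$ by $(1+t^\top\psi_0)1_{\mathcal X}$ and normalizing. Since $E\{1+t^\top\psi_0(X_i)\}=1$, the product of the normalizing constants differs negligibly from $1$. Up to this factor,
$$\Pr(\mathcal A)=E_t[e^{-\ell(t)};\mathcal A]\qquad\text{for }\mathcal A\subset\{\text{all }X_i\in\mathcal X\}.\tag{6}$$
The moments of the average law under $\Pr_t$ that we use differ negligibly from those of $P_t$.

### 4.1. Smooth functionals

For finite signed measures on $\mathcal X$, put $\|\nu\|=\sup_{f\in\mathcal F}|\nu f|$. Then $\|P_t-P_{t'}\|\le C|t-t'|$.

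A *basic function* has the form $\phi(t^\top\psi(\cdot,\theta))\Pi(\cdot,\theta)$, with $\phi$ analytic in the unit disc. For $|t|\le1/(4M)$ its power series shows that it belongs to a constant multiple of $\mathcal C$. Its derivatives in $(t,\theta)$ are combinations of basic functions, with coefficients polynomial in $t$. Only finitely many basic functions occur below, and $s_0$ is chosen to accommodate them.

**Lemma 1.** *If $\|Q-P\|\le c_1/M$, then $F_Q$ has a unique stationary point $(t(Q),\theta(Q))$ near $(0,\theta_0)$, and this point is Lipschitz in $Q$. If $Q$ is a probability measure, it is the unique solution of $\inf_\theta\sup_tF_Q$.*

*Proof.* At $(0,\theta_0)$ the gradient of $F_P$ vanishes and
$$F_P''=\begin{pmatrix}-\Omega&D\\D^\top&0\end{pmatrix},\qquad\Omega=P\psi_0\psi_0^\top.\tag{7}$$
This matrix has a bounded inverse by (A2) and (A3). For $|t|\le1/(4M)$, the derivatives of $F_P$ are bounded and those of $F_Q-F_P$ are $O(\|Q-P\|)$. The implicit function theorem gives the first assertion.

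Let $Q$ be a probability measure, and put $\Lambda(\theta)=\sup_tF_Q(t,\theta)$. Take a small constant $\eta\gg c_1$. For $|\theta-\theta_0|\le\eta/M$, the concave function $F_Q(\cdot,\theta)$ has a stationary point of size $O(\eta/M)$, which is its maximizer. On this ball the Hessian of $\Lambda$ is close to $D^\top\Omega^{-1}D$. So $\theta(Q)$ is the unique minimizer there, and the minimum is $O(c_1^2/M^2)$.

Outside the ball, $|Q\psi(\cdot,\theta)|\ge c\eta/M$. Take $t$ in the direction of $Q\psi(\cdot,\theta)$, with length a small multiple of $\eta/M$. The inequality $\log(1+u)\ge u-u^2$ for $|u|\le1/2$ gives $\Lambda(\theta)\ge c\eta^2/M^2$, which exceeds that minimum. $\square$

Call a functional *regular* if it has the form
$$T(Q)=\mathsf T\big(t,\theta,Qf(\cdot\,;t,\theta)\big)\quad\text{at }(t,\theta)=(t(Q),\theta(Q)).$$
Here $f$ is a vector of basic functions, and $\mathsf T$ has bounded derivatives of each order on a fixed ball about the value of its argument at $Q=P$. Choose $B$ as a smooth function of $D$ near its value at $P$. Then $\varrho$ and $\log\Gamma$ are regular.

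Put $T^\circ(Q)=\mathsf T(0,\theta,Q^\circ f(\cdot\,;0,\theta))$, so that $T^\circ(P_t)=T(P)$ for $t\in\mathcal N$.

**Lemma 2.** *Let $T$ be regular.*

(a) *There is a vector $f$ of basic functions, evaluated at $(t(Q),\theta(Q))$, such that*
$$T(Q+\nu)=\sum_{j\le J+1}T_j(\nu f)+O(\|\nu\|^{J+2})$$
*for $Q$ and $Q+\nu$ in the ball of Lemma 1. Here $T_j$ is a homogeneous polynomial of degree $j$ whose coefficients are regular functionals of $Q$.*

(b) *There is a regular $\mathbb R^q$-valued functional $b$ with $T-T^\circ=\varrho^\top b$. In particular, $\log\Gamma=\varrho^\top b_1$ for a regular $b_1$.*

*Proof.* By implicit differentiation and induction, the $j$th derivative of $\lambda\mapsto T(Q+\lambda\nu)$ is a homogeneous polynomial of degree $j$, with regular coefficients, in the $\nu$-integrals of finitely many basic functions. Taylor's theorem gives (a).

For (b), note that $\phi(u)-\phi(0)/(1+u)$ is $u$ times an analytic function. So the difference between the arguments of $\mathsf T$ in $T$ and $T^\circ$ is a regular matrix times $t$. Integrate the gradient of $\mathsf T$ along the segment joining these arguments, and substitute $t=BH^{-1/2}\varrho$.

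Finally, complete $B$ to an orthogonal matrix $(B,B_\perp)$. In this basis one sees that a matrix of the form (7) has determinant $\pm\det(B^\top\Omega B)\det(D^\top D)$. Since $v'(0)=(B^\top\Omega B)^{1/2}$, we have $\Gamma^\circ=1$. $\square$

### 4.2. Localization

Put
$$\delta=C_1(\log n/n)^{1/2},\qquad t_0=c_2/M,\qquad x_1=c_3\sqrt n/M .$$
Let $\mathcal G$ be the event that all $X_i\in\mathcal X$ and $\|P_n-P_t\|\le C_1\delta$ for some $t\in\mathcal N$ with $|t|\le t_0$. By Lemma 1 and (3), $W=n|\varrho(P_n)|^2$ on $\mathcal G$.

**Lemma 3.** *For $t\in\mathbb R^m$ with $|t|\le t_0$, the probability $\Pr_t(\|P_n-P_t\|>\delta)$ is negligible. For $0\le x\le x_1$, we have $\Pr(W\ge x^2)\le Cn^{2m}e^{-x^2/2}$, and $e^{x^2/2}\Pr(W\ge x^2,\mathcal G^c)$ is negligible.*

*Proof.* Members of $\mathcal F$ are bounded by $M^{s_0}\le n^{1/4}$ and have bounded average variance. Only the powers $j\le C\log n$ matter, so $\mathcal F$ has a uniform $n^{-1}$-net of polynomial size. Bernstein's inequality gives the first assertion.

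Let $\lambda=x^2/2$ and $\psi_i=\psi_0(X_i)$. By (A1), (A2) and Hoeffding's inequality,
$$\sum\psi_i\psi_i^\top1\{|\psi_i|\le C\}\ge cnI$$
outside an event of probability $Ce^{-cn}$. For small $c_3$ this event can be ignored.

If $W\ge x^2$, there is a point $t_1$ of least norm with $\ell(t_1)=\lambda$. It satisfies $t_1^\top\ell'(t_1)\ge0$. As $\log(1+u)-u/(1+u)\ge c\min(u^2,1)$ for $u>-1$,
$$\lambda\ge\ell(t_1)-t_1^\top\ell'(t_1)\ge cn\min(|t_1|^2,1).$$
Thus $|t_1|\le t_0/2$.

Take an $n^{-2}$-net of the ball of radius $t_0/2$, with at most $Cn^{2m}$ points. For $t$ in the net, let $U_i=1+t^\top\psi_i$ if $X_i\in\mathcal X$, and $U_i=1+\Psi(X_i)$ otherwise. At the net point nearest $t_1$ we have $\prod U_i\ge e^{\lambda-1}$. Since $E\prod U_i\le C$, Markov's inequality gives the bound on $\Pr(W\ge x^2)$.

The contribution to $E\prod U_i$ from samples with some $X_i\notin\mathcal X$ is at most $C\sum_iE[\Psi(X_i);X_i\notin\mathcal X]$, which is negligible. By (6) and the first assertion, so is the contribution from the other samples with $\|P_n-P_t\|>\delta$. Applying Markov's inequality again, we need only show that $\mathcal G$ occurs whenever all $X_i\in\mathcal X$ and, for some $t$ in the net,
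$$W\ge2\lambda,\qquad|\ell(t)-\lambda|\le1,\qquad\|P_n-P_t\|\le\delta .$$

The gradient of $F_{P_t}$ at $(t,\theta_0)$ is $(0,D^\top t)$, with $D$ evaluated at $P$. Hence $\Lambda(\theta)=\sup_{t'}F_{P_n}(t',\theta)$ satisfies
$$\Lambda(\theta_0)\le\lambda/n+C\delta^2,\qquad\Lambda'(\theta_0)=D^\top t+O(\delta).$$
But $\Lambda\ge\lambda/n$ everywhere, and its Hessian is bounded near $\theta_0$. A step of length $\delta$ against the gradient shows that $|\Lambda'(\theta_0)|\le C\delta$. So $t$ is within $C\delta$ of $\mathcal N$, and $\mathcal G$ occurs if $C_1$ is large. $\square$

Since
$$\bar\chi_q(x^2)\ge c(1+x)^{q-2}e^{-x^2/2},\tag{8}$$
and the statistics in Theorems 1–3 differ from $W$ by at most $3$, the event $\mathcal G^c$ contributes a negligible relative error in those theorems.

### 4.3. A local expansion

Let $K$ be an even Schwartz probability density on $\mathbb R^q$, with $K(0)>0$ and with Fourier transform supported in the unit ball. Put $h=Cn^{-\beta-1/2}$ for a large $C$, and $K_h(u)=h^{-q}K(u/h)$. Let $L=C_2(\log n)^{1/2}$. Let $\vartheta$ be a smooth cutoff equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$.

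Consider a random vector $Z\in\mathbb R^d$ and a map into $\mathbb R^q$,
$$\Phi(z)=Az+\sum_{j=1}^Jn^{-j/2}\Phi_j(z),\tag{9}$$
where $\Phi_j$ is a polynomial of degree at most $j+1$ with the parity of $j+1$. Let $\varepsilon>0$ be small in terms of $d,J,\beta$. We use two hypotheses.

- **(E1)** For $|\xi|\le n^{2\varepsilon}$,
$$Ee^{\mathrm i\xi^\top Z}=e^{-\xi^\top\Sigma\xi/2}\Big[1+\sum_{j=1}^{2\beta}n^{-j/2}p_j(\mathrm i\xi)\Big]+O(n^{-\beta-1/4}).$$
Here $p_j$ is a polynomial of degree at most $3j$ with the parity of $j$, $\Sigma\ge0$, and $A\Sigma A^\top\ge cI$.
- **(E2)** For $n^\varepsilon\le|\omega|\le1/h$ and $|\eta|\le n^{-\varepsilon/2}|\omega|$,
$$|E\exp\{\mathrm i(A^\top\omega+\eta)^\top Z\}|\le C\exp(-n^\varepsilon).$$

All matrices and coefficients are assumed bounded. We allow $\Sigma$ to be singular, because the sample means that we need may become linearly dependent as $t\to0$.

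**Lemma 4.** *Under* (E1) *and* (E2), *for $v\in\mathbb R^q$ with $|v|$ at most a small constant,*
$$E\Big[K_h(\Phi(Z))\,e^{\sqrt n\,v^\top(\Phi(Z)-AZ)}\,\vartheta(Z/L)\Big]=\sum_{j<\beta}n^{-j}a_j+O(n^{-\beta}).\tag{10}$$
*If $\zeta\sim N(0,\Sigma)$, then*
$$a_0=\det(2\pi A\Sigma A^\top)^{-1/2}\,E\big[e^{v^\top\Phi_1(\zeta)}\mid A\zeta=0\big].\tag{11}$$
*Each $a_j$ is a fixed smooth function of $v,A,\Sigma$ and the coefficients of $p_1,\dots,p_{2j}$ and $\Phi_1,\dots,\Phi_{2j+1}$. For $j\ge1$, subtracting a constant vector $b$ from $\Phi_{2j+1}$ subtracts $a_0v^\top b$ from $a_j$.*

*Proof.* Put
$$g_\omega(z)=\vartheta(z/L)\exp\{(\mathrm i\omega+\sqrt nv)^\top(\Phi(z)-Az)\}=\int e^{\mathrm i\eta^\top z}\hat g_\omega(\eta)\,d\eta .$$
The left side of (10) equals
$$(2\pi)^{-q}\int_{|\omega|\le1/h}\hat K(h\omega)\,E[e^{\mathrm i\omega^\top AZ}g_\omega(Z)]\,d\omega.\tag{12}$$

For small $|v|$ we have $|g_\omega|\le Ce^{C|v|L^2}\le n^\varepsilon$. Each differentiation in $z$ multiplies this bound by at most a constant times $(\log n)^C(1+n^{-1/2}|\omega|)$. Put $\Delta=n^{-\varepsilon/2}\max(|\omega|,n^\varepsilon)$. Integration by parts gives, for every $j\ge0$,
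$$|\hat g_\omega(\eta)|\le C(j)\,n^{2\varepsilon}\big(n^{-\varepsilon/4}\Delta/|\eta|\big)^j .$$
So $\int|\hat g_\omega|\le Cn^{2\varepsilon}\Delta^d$. The integral over $|\eta|>\Delta$, even with a polynomial weight, is smaller than every power of $1/n$. By (E2), the same is therefore true of the part of (12) with $|\omega|\ge n^\varepsilon$.

For $|\omega|\le n^\varepsilon$, (E1) gives
$$E[e^{\mathrm i\omega^\top AZ}g_\omega(Z)]=E\Big[\Big(1+\sum_jn^{-j/2}p_j(\partial_z)\Big)\big(e^{\mathrm i\omega^\top Az}g_\omega(z)\big)\Big|_{z=\zeta}\Big]+O(n^{-\beta-1/5}).$$
Expand the exponential in powers of $n^{-1/2}$ on $|z|\le2L$, and then discard the cutoff. The latter step has negligible cost, because $\zeta$ has Gaussian tails, $|v|$ is small and $C_2$ is large. With an error of the same order, we obtain
$$\sum_{j=0}^{2\beta}n^{-j/2}E\big[e^{\mathrm i\omega^\top A\zeta+v^\top\Phi_1(\zeta)}S_j(\omega,\zeta)\big].$$
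Here $S_0=1$, and the polynomial $S_j$ has the parity of $j$ in $(\omega,z)$ jointly. This holds because the coefficient of $n^{-j/2}$ in the exponent is $\mathrm i\omega^\top\Phi_j+v^\top\Phi_{j+1}$, which has that parity.

Write $v^\top\Phi_1(z)=\frac12z^\top Vz+\text{constant}$. Weighting the law of $\zeta$ by $e^{z^\top Vz/2}$ gives a Gaussian measure with mass $\det(I-V\Sigma)^{-1/2}$ and covariance $\tilde\Sigma=\Sigma(I-V\Sigma)^{-1}\ge\Sigma/2$. Each expectation above is therefore a polynomial in $\omega$, with coefficients depending smoothly on the parameters, times $\exp(-\omega^\top A\tilde\Sigma A^\top\omega/2)$.

We may now replace $\hat K(h\omega)$ by $1$ and integrate over all $\omega$. The terms with odd $j$ vanish by symmetry, and the term with $j=0$ is (11). Finally, $\Phi_{2j+1}$ first enters in $S_{2j}$, through the summand $v^\top\Phi_{2j+1}$. This gives the last assertion. $\square$

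### 4.4. The saddlepoint formula

Let $b_1,\dots,b_\beta$ be any regular $\mathbb R^q$-valued functionals. On $\mathcal G$ define
$$R=\sqrt n\,\varrho(P_n)-\sum_{j=1}^\beta n^{1/2-j}b_j(P_n).$$
The map $t\mapsto\varrho(P_t)$ is bi-Lipschitz on $\{t\in\mathcal N:|t|\le t_0\}$. As $c_3\ll c_2$, each $\rho$ with $|\rho|\le x_1+3$ equals $\sqrt n\varrho(P_t)$ for a unique $t=t(\rho)$ in this set.

**Proposition 1.** *For $0\le x\le x_1/2$,*
$$\Pr(\mathcal G,|R|\ge x)=\int_{x\le|\rho|\le x_1}e^{-|\rho|^2/2}\sum_{j<\beta}n^{-j}a_j(t(\rho))\,d\rho+O(n^{-\beta})\bar\chi_q(x^2).\tag{13}$$
*The $a_j(t)$ are the coefficients of Lemma 4 for the expansion of $R$ about $P_t$. Up to a negligible error,*
$$a_0(t)=(2\pi)^{-q/2}\,\Gamma(P_t)\exp\{-\varrho(P_t)^\top b_1(P_t)\}.\tag{14}$$
*If $q=1$, the corresponding formula holds for each tail separately.*

*Proof.* Put
$$\mu(d\rho)=e^{|\rho|^2/2}\Pr(\mathcal G,R\in d\rho),\qquad\kappa(u)=K_h(u)e^{-|u|^2/2}1\{|u|\le1\}.$$
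We first show that
$$(\mu*\kappa)(\rho)=\sum_{j<\beta}n^{-j}a_j(t(\rho))+O(n^{-\beta}),\qquad|\rho|\le x_1+3.\tag{15}$$

*Step 1: change of measure.* Fix $\rho$, and put $t=t(\rho)$ and $v=\rho/\sqrt n$. Apply Lemma 2(a) at $P_t$ to $\varrho$ and the $b_j$, using one vector $f$ whose span includes the components of
$$\sigma(x)=\nabla_{t,\theta}\log\{1+t^\top\psi(x,\theta)\}\big|_{\theta=\theta_0}.$$
Let $Z=\sqrt n(P_n-P_t)f$. When $\|P_n-P_t\|=O(\delta)$, the vector $R-\rho$ differs negligibly from $\Phi(Z)$, for a map $\Phi$ of the form (9). Here $A$ is the linear term of $\varrho$, and $\Phi_1=\varrho_2-b_1(P_t)$, where $\varrho_2$ is its quadratic term.

Expand both sides of (3) to second order along $P_t+\lambda\nu$. With $F''=F''_{P_t}(t,\theta_0)$ and $z=\nu f$, this gives
$$v^\top Az=\nu\log(1+t^\top\psi_0),\qquad v^\top\varrho_2(z)+\tfrac12|Az|^2=-\tfrac12(\nu\sigma)^\top(F'')^{-1}(\nu\sigma).\tag{16}$$
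The first identity shows that $\ell(t)=|\rho|^2/2+\rho^\top AZ$. By (6), up to a factor differing negligibly from $1$,
$$(\mu*\kappa)(\rho)=E_t\big[K_h(R-\rho)\,e^{\rho^\top(R-\rho-AZ)};\ \mathcal G,\ |R-\rho|\le1\big].\tag{17}$$

On the event in (17), the bi-Lipschitz property gives $\|P_n-P_t\|\le CC_1\delta$. Hence $|Z|\le L$ if $C_2$ is large. So the integrands in (10) and (17) are both bounded by $Ch^{-q}n^\varepsilon$. They differ negligibly when $\|P_n-P_t\|\le\delta$, since $K_h$ is negligible outside the unit ball. By Lemma 3, their expectations under $\Pr_t$ differ negligibly.

*Step 2: the hypotheses of Lemma 4.* Under $\Pr_t$, the vector $Z$ is a normalized sum of independent vectors bounded by $Cn^{1/4}$. It has negligible mean, and the summands have bounded average moments of order $2\beta+3$. Taylor expansion of the logarithm of its characteristic function gives the expansion in (E1).

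Differentiating the stationarity equations at $P$ shows that $Af=H(0)^{-1/2}B^\top\psi_0$ when $t=0$. For general $t$, each component of $Af$ differs from this by $O(|t|)$ times a member of $\mathcal C$. It follows that $A\Sigma A^\top$ is close to $I$. It also follows that, for $\omega,\eta$ as in (E2),
$$n^{-1/2}(A^\top\omega+\eta)^\top f=u(e^\top\psi_0+c_0g)\quad\text{on }\mathcal X,\tag{18}$$
with a unit vector $e\in\mathcal N$, $g\in\mathcal C$ and $cn^{\varepsilon-1/2}\le u\le n^\beta$.

For independent copies $Y,Y'$ of a random variable,
$$1-|Ee^{\mathrm iuY}|^2=E\{1-\cos u(Y-Y')\}.\tag{19}$$
On $\mathcal X$, each tilted law dominates one half of the original law. So (19), (A4) and (A1) bound the characteristic function in (E2) by $C\exp\{-cn\min(u^2,1)\}$. This proves (E2), and (15) follows.

*Step 3: the leading coefficient.* Let $Y=A\zeta$, and let $\sigma$ also denote the corresponding linear function of $\zeta$. Since $\zeta$ lies in the span of the values of $f$, (16) gives $v^\top\varrho_2(\zeta)=-\frac12\sigma^\top(F'')^{-1}\sigma$ on $\{Y=0\}$. Evaluating the Gaussian expectation in (11), and using the Schur complement formula, we find
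$$a_0=(2\pi)^{-q/2}e^{-v^\top b_1(P_t)}\left|\frac{\det F''}{\det\mathcal M}\right|^{1/2},\qquad\mathcal M=\begin{pmatrix}F''+\Sigma_{\sigma\sigma}&\Sigma_{\sigma Y}\\\Sigma_{Y\sigma}&\Sigma_{YY}\end{pmatrix}.\tag{20}$$

We compute $\mathcal M$ up to negligible errors. The first block of $\sigma$ is $U=\psi_0/(1+t^\top\psi_0)$, which has tilted mean zero for each observation. Thus the average covariance of a basic function $g$ with $U$ is $P(g\psi_0^\top)$. Consequently
$$F''+\Sigma_{\sigma\sigma}=\begin{pmatrix}0&D\\D^\top&*\end{pmatrix},\qquad\Sigma_{YU}B=P(Af\psi_0^\top)B=\frac{\partial\varrho(P_{B\tau})}{\partial\tau}=v'(\tau),$$
where $\tau=B^\top t$.

Use the basis $(B,B_\perp)$ of $\mathbb R^m$. The columns of $\mathcal M$ belonging to $B$ have $v'(\tau)$ as their only nonzero block, and similarly for the rows. Hence
$$|\det\mathcal M|=\{\det v'(\tau)\}^2\left|\det\begin{pmatrix}0&B_\perp^\top D\\D^\top B_\perp&*\end{pmatrix}\right|=\{\det v'(\tau)\}^2\det(D^\top D).$$
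With (2) and (20), this proves (14).

*Step 4: removal of the smoothing.* Since $\kappa\ge ch^{-q}$ on a ball of radius $ch$, (15) shows that balls of that radius centred in $\{|\rho|\le x_1+3\}$ have $\mu$-measure $O(h^q)$.

Let $w(\rho)=e^{-|\rho|^2/2}1\{x\le|\rho|\le x_1\}$. Let $\operatorname{osc}_a(\rho)$ be the oscillation of $w$ on the ball of radius $a$ about $\rho$. For $|u|\le1$,
$$\int|w(\rho+u)-w(\rho)|\,\mu(d\rho)\le C\int\operatorname{osc}_{|u|+h}(\rho)\,d\rho\le C(|u|+h)(1+x)^{q-1}e^{-x^2/2}.$$
For the last inequality, bound the oscillation by the variation of the radial profile of $w$ over the corresponding interval, and integrate.

Now integrate against $\kappa(u)\,du$, using $\int\kappa=1+O(h^2)$, $\int|u|\kappa=O(h)$ and (8). The result is
$$\int w\,d\mu=\int w\cdot(\mu*\kappa)\,d\rho+O\big(h(1+x)\big)\bar\chi_q(x^2),$$
and $h(1+x)=O(n^{-\beta})$.

Finally, $\Pr(\mathcal G,|R|>x_1)\le\Pr(W\ge(x_1-1)^2)$. By Lemma 3 this is negligible relative to $\bar\chi_q(x^2)$, since $x\le x_1/2$ and $x_1\ge n^{1/4}$. This proves (13). For $q=1$ the same argument applies with $w$ restricted to a half-line. $\square$

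*Proof of Theorem 1.* Take $\beta=1$ and $b_1=0$, so that $|R|^2=W$ on $\mathcal G$. In polar coordinates, the integral in (13) is
$$E\big[\bar G\big((\chi_q^2/n)^{1/2}\big);\ x^2\le\chi_q^2\le x_1^2\big].$$
The function $\bar G$ is even, has bounded second derivative, and equals $1$ at zero. So $|\bar G(u')-\bar G(u)|\le C(u'^2-u^2)$ for $0\le u\le u'$. The theorem follows because $E[\chi_q^2-x^2\mid\chi_q^2\ge x^2]\le C$. $\square$

*Proof of Theorem 2.* Take $b_1$ from Lemma 2(b). Then $a_0=(2\pi)^{-q/2}$ by (14), so (5) holds with $\Pr(\mathcal G,|R|\ge x)$ on the left.

On $\mathcal G$ we have $|\log\Gamma(P_n)|\le C(W/n)^{1/2}$, so $\gamma$ is not truncated, and
$$|R|^2=W-2\gamma+|b_1|^2/n=W^*+O(1/n).$$
For $q\ge2$ the chi-squared hazard rate is bounded, and (5) follows.

For $q=1$ we have $R=r^*$ on $\mathcal G\cap\{W>0\}$. The event $\mathcal G\cap\{W=0\}$ affects only $x\le1$. Its probability is $O(h)$, by the bound on balls in Step 4 applied with $b_1=0$. $\square$

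*Proof of Theorem 3.* Split $D$ into its first $q$ rows $D_1$ and its last $p$ rows $D_2$. Obtain $B$ by orthonormalizing the columns of $(I,-D_1D_2^{-1})^\top$, changing the sign of the first column if the orientation requires it. This rule does not involve $P$.

For identically distributed observations, (E1) holds with the cumulants of $f$ under $P_t$. These are regular functionals of $P_t$, as are the coefficients of $\Phi$ by Lemma 2(a). By Lemma 4, we may therefore take $a_j(t)$ to be the value at $P_t$ of a regular functional whose formula does not involve $P$.

Choose $b_1$ as in Theorem 2. Given $b_1,\dots,b_j$, let $T$ be the functional representing $a_j$ when $b_{j+1}=0$. By Lemma 2(b), choose a regular $b_{j+1}$ with
$$(2\pi)^{-q/2}\varrho^\top b_{j+1}=T-T^\circ .$$
This functional first enters $\Phi$ as the constant $-b_{j+1}(P_t)$ in $\Phi_{2j+1}$. By Lemma 4, it leaves $a_0,\dots,a_{j-1}$ unchanged and, up to a negligible error, makes $a_j(t)=T^\circ(P_t)=T(P)$.

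After $\beta-1$ steps, the sum in (13) is a constant independent of $\rho$. Taking $x=0$ and using Lemma 3 shows that this constant is $(2\pi)^{-q/2}+O(n^{-\beta})$.

Let $W_\beta=|R|^2$ when the formula for $R$ is defined at the solution of (1) and $\big||R|^2-W\big|\le1$. Otherwise let $W_\beta=W$. The first case holds on $\mathcal G$, and the theorem follows. $\square$

### 4.5. The smoothness condition and the examples

**Lemma 5.** (a) *Suppose that the law of each $X_i$ dominates $c$ times Lebesgue measure on a Euclidean ball $\mathcal B_i\subset\mathcal X$ of fixed dimension and radius. Suppose that the $\partial_\theta^a\psi(\cdot,\theta)$, $|a|\le s_0$, are uniformly bounded in $C^2(\mathcal B_i)$, and that*
$$n^{-1}\sum_i\sup_{\mathcal B_i}|\nabla_xe^\top\psi_0|^2\ge c$$
*for all unit vectors $e$. Then* (A4) *holds for all real $u$.*

(b) *Suppose that $\Psi\le M=O(1)$ and that* (A4) *holds with $\beta=1$. Outside an event of probability $Ce^{-cn}$, for all unit $e$, $g\in\mathcal C$ and $|u|\le n$,*
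$$|P_n\exp\{\mathrm iu(e^\top\psi_0+c_0g)\}|^2\le1-c\min(u^2,1).$$

*Proof.* (a) On each $\mathcal B_i$, the members of $\mathcal C$ are uniformly bounded and have uniformly bounded Lipschitz gradients. Let $c_0$ be small. For a positive proportion of the indices $i$, some directional derivative of $e^\top\psi_0+c_0g$ then lies between $c$ and $C$ on a cube of side $c$.

For these indices, the law of $(e^\top\psi_0+c_0g)(X_i)$ dominates a measure of mass $c$ with bounded density and bounded support. Under the square of this measure, the set where $u(Y-Y')$ is within $\eta\min(|u|,1)$ of $2\pi\mathbb Z$ has mass $O(\eta)$. Take $\eta$ small and use (19).

(b) Members of $\mathcal F$ have bounded derivatives of order $s-s_0$ in $(t,\theta)$, and those with $j>C\log n$ are $O(n^{-3})$. Use Taylor polynomials in $(t,\theta)$ on a grid of mesh $n^{-3/(s-s_0)}$. For large $s$, this places $\mathcal F$, and hence $\mathcal C$, within uniform distance $Cn^{-3}$ of a linear space of dimension at most $\sqrt n$. So $\mathcal C$ has an $n^{-2}$-net of size $\exp(C\sqrt n\log n)$.

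Hoeffding's inequality, applied on this net and on nets for $e$ and $u$, gives the assertion for $u_0\le|u|\le n$, for any fixed $u_0>0$. Take $u_0$ small. For $|u|<u_0$, use (19) and the inequality $1-\cos uy\ge c(u/u_0)^2(1-\cos u_0y)$, valid for $|u_0y|\le\pi$. $\square$

*Proof of Theorem 4.* Exactness for identical populations is the usual property of a permutation test.

To find the permutation distribution, condition on the pooled observations. Let $\theta_0$ be their mean and $y_1,\dots,y_n$ their deviations from it. Outside an event of probability $Ce^{-cn}$, we have $V=n^{-1}\sum y_iy_i^\top\ge cI$.

As in [9], attach independent labels with probabilities $\pi_j$. The permutation law is the conditional law given the event $\mathcal E$ that each label $j$ occurs $n_j$ times, and $\Pr(\mathcal E)\ge cn^{-k}$. The average law $P$ of the labelled observations satisfies $P\psi_0=0$ and (A1)–(A3), so Lemmas 1 and 2 apply.

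For $t$ with blocks $t_j$, put $\bar t=\sum\pi_jt_j$. Then $\mathcal N=\{\bar t=0\}$ and $E\{1+t^\top\psi_0(X_i)\}=1+\bar t^\top y_i$. Thus for $t\in\mathcal N$, (6) is exact and the average tilted law is $P_t$. Three parts of the earlier argument must be checked.

*Localization.* For general small $t$, the normalizing factor is $\prod(1+\bar t^\top y_i)\le\exp(-cn|\bar t|^2)$. In the proof of Lemma 3, net points with $|\bar t|>\delta$ therefore contribute negligibly. For the other points, the average tilted law is within $C\delta$ of $P_t$, and that proof applies with $C\delta$ in place of $\delta$. Conditioning on $\mathcal E$ costs only a fixed power of $n$.

*The hypotheses of Lemma 4.* Let $Z_0$ be the vector of the first $k-1$ label counts, centred at the $n_j$ and divided by $\sqrt n$. For $t\in\mathcal N$ it has tilted mean zero, because $\sum y_i=0$. Let $\Sigma_{00}(t)$ be its covariance. Fourier inversion gives
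$$E_t[e^{\mathrm i\xi^\top Z};\mathcal E]=(2\pi\sqrt n)^{1-k}\int_{[-\pi\sqrt n,\pi\sqrt n]^{k-1}}E_te^{\mathrm i\xi^\top Z+\mathrm i\xi_0^\top Z_0}\,d\xi_0.\tag{21}$$
Every label has tilted probability at least $c$. So for $|\xi|\le n^{2\varepsilon}$ and $|\xi_0|\ge n^{3\varepsilon}$, (19) bounds the integrand by $\exp(-cn^{6\varepsilon})$.

On the remaining range, insert the cumulant expansion and integrate over $\xi_0$. Gaussian integration preserves the parity of the polynomials. We obtain
$$\Pr\nolimits_t(\mathcal E)=\det\{2\pi n\Sigma_{00}(t)\}^{-1/2}[1+O(1/n)],\tag{22}$$
and the expansion (E1) for the law of $Z$ given $\mathcal E$, with $\Sigma$ the Gaussian conditional covariance given $Z_0$. At $t=0$ the vector $AZ$ has covariance $I$ and is uncorrelated with $Z_0$. Hence $A\Sigma A^\top\ge cI$ for small $t$.

For (E2), use (18). As $e\in\mathcal N$, two of its blocks satisfy $|e_j-e_{j'}|\ge c$. Consider the difference
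$$\Delta(y)=(e^\top\psi_0+c_0g)(j,y)-(e^\top\psi_0+c_0g)(j',y),$$
whose gradient is $e_j-e_{j'}+O(c_0)$. The proof of Lemma 5 applies to these differences. Outside an event of probability $Ce^{-cn}$, their empirical characteristic functions therefore have modulus at most $1-c\min(u^2,1)$ for $|u|\le n$.

Keep only the pair of labels $j,j'$ in (19). The vector $\xi_0$ merely adds a constant to $u\Delta$. So the integrand in (21) is at most $\exp\{-cn\min(u^2,1)\}$ for every $\xi_0$, which proves (E2).

*The leading coefficient.* Formula (17) now holds with the conditional expectation given $\mathcal E$, multiplied by $\Pr_t(\mathcal E)/\Pr(\mathcal E)$. Formula (20) holds with conditional covariances. By the Schur complement formula, $\det\mathcal M\det\Sigma_{00}(t)$ is the determinant of the unconditional covariance matrix of $(\sigma,Y,Z_0)$, with $F''$ added to its first block.

The vector $B^\top U$ still has tilted mean zero for each observation, and it is uncorrelated with $Z_0$. So the rows and columns of $B$ and $Y$ can be removed as in Step 3, giving the factor $\{\det v'(\tau)\}^2$.

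The remaining block is a quadratic form in $u\in\mathcal N^\perp$, $b\in\mathbb R^l$ and label scores $z_j$, which we centre so that $\sum\pi_jz_j=0$. Put $\bar z=\sum\pi_jz_jt_j$. The corresponding linear combination of $\sigma$ and the label indicators has tilted mean $(\bar u+\bar z)^\top y_i$ at observation $i$. Its average second moment, added to the form of $F''$, is $\sum\pi_jz_j^2-2b^\top(\bar u+\bar z)$. The remaining form is therefore
$$\sum\pi_jz_j^2-2b^\top(\bar u+\bar z)-(\bar u+\bar z)^\top V(\bar u+\bar z).$$
The map $u\mapsto\bar u=-D^\top u$ is invertible on $\mathcal N^\perp$, so a shear removes $\bar z$. The absolute determinant of the form is thus $\det(D^\top D)\det\Sigma_{00}(0)$.

It follows that (14) acquires the factor $\{\det\Sigma_{00}(t)/\det\Sigma_{00}(0)\}^{1/2}$. By (22), this cancels $\Pr_t(\mathcal E)/\Pr(\mathcal E)$ to relative order $1/n$. Step 4 and the proof of Theorem 2 now give (5) for the permutation distribution.

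Finally, take $c'$ small and $\alpha\ge e^{-c'n}$. Outside the exceptional event, whose probability is at most $\alpha/n$, monotonicity of the permutation tail gives
$$\{\bar\chi_q(W^*)\le\alpha(1-C/n)\}\subset\{\hat p\le\alpha\}\subset\{\bar\chi_q(W^*)\le\alpha(1+C/n)\}.$$
When the means are equal, Theorem 2 shows that both outer events have probability $\alpha[1+O(1/n)]$. $\square$

*Proof of Theorem 5.* The class $\mathcal F$ is a union of Lipschitz parametric classes whose envelopes and Lipschitz constants decrease geometrically in $j$. Hence $\|P_n-P\|=O_P(n^{-1/2})$. By Lemma 1, $t(P_n)$ and $\theta(P_n)-\theta_0$ are of the same order.

With probability tending to one, $P_n^\circ$ then satisfies the null hypothesis at $\theta(P_n)$, and (A1)–(A3) with fixed constants. It satisfies (A4), with a smaller $c_0$, by Lemma 5(b) and (19), since its weights are at least $1/(2n)$. So Theorem 1 applies both to $P$ and to $P_n^\circ$.

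By (2), the two functions $\bar G$ differ by $O_P(n^{-1/2})$ in $C^2$ norm. Both are even and equal to $1$ at zero. Their difference at $x/\sqrt n$ is therefore $O_P(x^2n^{-3/2})$, uniformly in $x$. $\square$
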